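\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\centerline{\bf\Large Convergence of the Modified K\"ahler-Ricci Flow in Every Big Class}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zhang's modified K\"ahler-Ricci flow is shown to continue through its singularities, smoothly on the ample locus, for as long as its class is big. Whenever the limit class is big, the flow converges smoothly on the ample locus to the solution of the degenerate Monge-Amp\`ere equation, and we find the optimal rate. The limit class need not be rational, semi-positive or nef. An example shows that for a pseudoeffective limit class even weak convergence can fail.
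\end{abstract}

\section{Introduction}

Since Cao \cite{C} used Hamilton's Ricci flow \cite{H} to reprove Yau's theorem \cite{Y}, parabolic methods have been a standard source of canonical K\"ahler metrics. Under the K\"ahler-Ricci flow the class of the metric can only move in the direction of the canonical class. Zhang \cite{Z} introduced the following variant, in which the class is steered towards a prescribed limit.

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$. Fix a smooth volume form $\Omega$ and a smooth closed real $(1,1)$-form $\omega_\infty$, and put $\chi=\omega_0-\omega_\infty$ and $\omega_t=\omega_\infty+e^{-t}\chi$. The flow is
\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=\log\frac{(\omega_t+\ddbar\varphi)^n}{\Omega},\qquad \varphi(0,\cdot)=0.
\end{equation}
The metrics $\tw_t=\omega_t+\ddbar\varphi$ then satisfy
\begin{equation}\label{krf}
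\frac{\partial}{\partial t}\tw_t=-\Ric(\tw_t)+\Ric(\Omega)-e^{-t}\chi,\qquad \tw_0=\omega_0,
\end{equation}
which is unchanged if $\Omega$ is multiplied by a constant. The flow is designed to produce the solution of
\begin{equation}\label{MA}
(\omega_\infty+\ddbar\psi)^n=\Omega .
\end{equation}
By Boucksom-Eyssidieux-Guedj-Zeriahi \cite{BEGZ}, this equation has a weak solution, after scaling $\Omega$, exactly when $[\omega_\infty]$ is big. Guyett and Mc Gowan \cite{GM} recently proved that the solution is smooth on the ample locus.

The known results on the flow cover a much smaller range. A smooth solution exists as long as $[\omega_t]$ is K\"ahler, and it converges exponentially if $[\omega_\infty]$ is K\"ahler \cite{Z}. Confirming a conjecture of Zhang, Yuan \cite{Yu} proved weak and locally smooth convergence, without a rate, when $[\omega_\infty]$ is integral, semi-positive and big. Wu and Zhang \cite{WZ} later studied finite time singularities, special contractions and volume collapsing. If $[\omega_\infty]$ is big but not nef, the smooth flow stops in finite time. Weak Monge-Amp\`ere flows in big classes were constructed by T\^o \cite{To} in the viscosity sense and by Dang \cite{Da} in the pluripotential sense. These theories give convergence of the normalized K\"ahler-Ricci flow on manifolds of general type, whose equation has a damping term $-\varphi$ that \eqref{flow} lacks. They do not give smoothness once the class leaves the nef cone.

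We treat all big limit classes. Two definitions are needed for the statements.

\begin{definition}
Let $\theta$ be a smooth closed real $(1,1)$-form. Its class is \emph{pseudoeffective} if it contains a positive current, and \emph{big} if it contains a K\"ahler current. The \emph{ample locus} $\Amp(\theta)$ of a big class is the Zariski open set of points near which some K\"ahler current in $[\theta]$ with analytic singularities is smooth. Let $V_\theta$ be the largest nonpositive $\theta$-psh function. A $\theta$-psh function $v$ has \emph{minimal singularities} if $v-V_\theta$ is bounded. The \emph{volume} is $\vol(\theta)=\int_{\Amp(\theta)}(\theta+\ddbar V_\theta)^n$ if $[\theta]$ is big, and $0$ otherwise.
\end{definition}

Let $T=\sup\{t:[\omega_t]\text{ is big}\}$ and $U_t=\Amp(\omega_t)$. Then $T=\infty$ if and only if $[\omega_\infty]$ is pseudoeffective. The sets $U_t$ decrease with $t$, and
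\[
\mathcal U=\{(t,x):0\le t<T,\ x\in U_t\}=\bigcup_{S<T}[0,S)\times U_S .
\]

\begin{definition}
An \emph{extended solution} of \eqref{flow} is a family of $\omega_t$-psh functions $\varphi(t)$, $0\le t<T$, such that $\varphi-V_{\omega_t}$ is bounded on $[0,S]\times X$ for each $S<T$, and $\varphi$ is a smooth solution of \eqref{flow} on $\mathcal U$ with $\tw_t>0$.
\end{definition}

\begin{theorem}\label{exist}
For every $\omega_\infty$, the flow \eqref{flow} has a unique extended solution. It agrees with the smooth solution on $X$ as long as the latter exists.
\end{theorem}

Our main result concerns its limit. We use the conventions $\Delta u=g^{i\bar j}u_{i\bar j}$ and $|\nabla u|^2=g^{i\bar j}u_iu_{\bar j}$.

\begin{theorem}\label{main}
Suppose that $[\omega_\infty]$ is big. Put $U=\Amp(\omega_\infty)$ and scale $\Omega$ so that $\int_X\Omega=\vol(\omega_\infty)$. Then $|\varphi-V_{\omega_t}|\le C$ for all $t\ge0$, and $\varphi$ converges to a solution $\psi$ of \eqref{MA} with minimal singularities. The limit $\tw_\infty=\omega_\infty+\ddbar\psi$ is a K\"ahler metric on $U$, and its first eigenvalue
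\[
\lambda_1=\inf\Big\{\int_U|\nabla u|^2_{\tw_\infty}\Omega\ :\ \int_Uu\,\Omega=0,\ \int_Uu^2\,\Omega=1\Big\}
\]
is positive. For every $k\ge0$ and $K\Subset U$,
\[
\|\varphi-\psi\|_{L^1(X)}+\|\varphi-\psi\|_{C^k(K)}+\|\tw_t-\tw_\infty\|_{C^k(K)}\le C_{k,K}\,r(t),
\qquad
r(t)=\begin{cases}e^{-t},&\lambda_1>1,\\ (1+t)e^{-t},&\lambda_1=1,\\ e^{-\lambda_1t},&\lambda_1<1.\end{cases}
\]
In particular $\tw_t\to\tw_\infty$ as currents on $X$. None of the three rates can be improved in general.
\end{theorem}

\begin{corollary}
If $X$ is Calabi-Yau and $\Ric(\Omega)=0$, then the flow deforms any K\"ahler metric, exponentially fast, to the singular Ricci-flat metric of any prescribed big class.
\end{corollary}

Bigness cannot be weakened to the mere existence of the flow for all time.

\begin{theorem}\label{counter}
There are a projective manifold $X$ of dimension $7$ and data $\omega_0,\omega_\infty,\Omega$, with $[\omega_\infty]$ pseudoeffective, for which $\tw_t$ does not converge as currents when $t\to\infty$.
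\end{theorem}

\begin{remark}
If $[\omega_\infty]$ is nef and big, Theorem \ref{main} is a statement about the ordinary smooth flow. For an integral class, $X\setminus U$ is the intersection of the divisors given by Kodaira's lemma, which is the set removed in the proof in \cite{Yu}. So Theorem \ref{main} contains Yuan's theorem and adds the rate to it. We do not use \cite{GM}. The smoothness of $\psi$, proved there by means of Dirichlet problems, comes out of our argument by a different route.
\end{remark}

\begin{remark}
The class in Theorem \ref{counter} is not nef. We do not decide whether the flow always converges weakly when $[\omega_\infty]$ is nef of volume zero.
\end{remark}

In Section 2 we construct the extended solution as a limit of smooth flows of \emph{Hermitian} metrics, whose torsion is concentrated near the complement of the ample locus. In Section 3 we prove convergence with an energy functional, and obtain the exact rate by comparison with the heat equation of the limit metric. Section 4 contains the example, and Section 5 shows that the rates are optimal.

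\section{Proof of Theorem \ref{exist}}

Dots denote time derivatives. We use the following known results, in which $\theta\le C_0\omega_0$ represents a big class.

\begin{itemize}
\item[(A)] \cite{De}, \cite[Theorem 3.17]{Bo2}. There are $\delta>0$ and a function $\rho\le-1$ with $\theta+\ddbar\rho\ge\delta\omega_0$, smooth on $\Amp(\theta)$ and with analytic singularities exactly along its complement. Locally $\rho=c\log\sum|f_j|^2+O(1)$, so a partition of unity gives a smooth $q\ge0$ on $X$ with $\rho-c\log q$ bounded.

\item[(B)] \cite{Bo1}, \cite[\S1]{BEGZ}. If $v$ has minimal singularities, then $(\theta+\ddbar v)^j$, extended by zero from $\Amp(\theta)$, is a closed positive current whose mass is bounded in terms of $C_0$. For $j=n$ the mass is $\vol(\theta)$. The volume is continuous, is homogeneous of degree $n$, and does not decrease when a pseudoeffective class is added. For any closed positive $(1,1)$-current $R$, the integral of $R^n$ over an open set where $R$ is smooth is at most the volume of $[R]$.

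\item[(C)] \cite{BEGZ}, \cite[\S1.4]{DGG}. Let $F\ge0$, $\int F\Omega=1$ and $\|F\|_{L^2}\le C_0$. There is a unique $\theta$-psh $v$ with minimal singularities such that $\sup v=0$ and $(\theta+\ddbar v)^n=\vol(\theta)F\Omega$ on $\Amp(\theta)$. It satisfies $V_\theta-C\le v\le V_\theta$ with $C=C(X,\omega_0,\Omega,C_0)$.

\item[(D)] \cite[\S1]{EGZ}, \cite{K}. Let $v$ be locally bounded and $\theta$-psh on an open set, with $(\theta+\ddbar v)^n\ge F\Omega$ and $F\ge0$ continuous. If a smooth $p$ touches $v$ from above, then $\theta+\ddbar p\ge0$ and $(\theta+\ddbar p)^n\ge F\Omega$ at the point of contact. Also $\tr_\omega(\theta+\ddbar v)\ge n(F\Omega/\omega^n)^{1/n}$ weakly, for every K\"ahler metric $\omega$ on that set.

\item[(E)] \cite{Gi,TW,Ch}. Let $\phi$ be a smooth solution of $\dot\phi=\log((\beta_t+\ddbar\phi)^n/\Omega)$, where the smooth real $(1,1)$-forms $\beta_t$ need not be closed. A local bound on $\phi$ and two-sided local bounds on the metric $\beta_t+\ddbar\phi$ give interior bounds on all derivatives of $\phi$.
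\end{itemize}
We also use the standard fact that the supremum of a $C_0\omega_0$-psh function exceeds its average by at most a uniform constant.

Fix $S\in(0,\infty]$ with $[\omega_S]$ big, and write $U=U_S$ and $Z=X\setminus U$. Take $\rho$ and $q$ from (A) for $\theta=\omega_S$, and take $C_0\ge1$ with $\omega_S\le C_0\omega_0$. Put
\[
a(t)=\frac{1-e^{-t}}{1-e^{-S}},\qquad b(t)=a+\frac{1-a}{2C_0}.
\]
Then $\omega_t=(1-a)\omega_0+a\omega_S$, $\dot b\ge0$ and $\ddbar\rho\ge-C_0\omega_0$. Hence there are $\delta,\kappa\in(0,1)$, with $\kappa$ close to $1$, such that
\begin{equation}\label{barrier}
\omega_t+\ddbar(b\rho)\ge\delta\omega_0,\qquad \omega_t+\ddbar(\kappa b\rho)\ge\delta\omega_0\qquad(0\le t\le S).
\end{equation}

The class $[\omega_t]$ may contain no K\"ahler metric. We repair this near $Z$ by giving up closedness. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $k\ge1$ and a large constant $N$ set
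\[
\sigma_k=N\zeta(kq),\qquad \omega_t^k=\omega_t+(1-e^{-t})\sigma_k\omega_0 .
\]
On each compact subset of $U$ we have $\sigma_k=0$ for large $k$. Since $k\le2/q$ on the support of $\sigma_k$,
\begin{equation}\label{torsion}
|\nabla\sigma_k|_{\omega_0}+|\nabla^2\sigma_k|_{\omega_0}\le Cq^{-2}\le Ce^{C|\rho|},
\end{equation}
with $C$ independent of $k$.

Let $\rho_k=\gamma_k(\rho)\le-1$, where $\gamma_k$ is smooth, convex and constant near $-\infty$, $0\le\gamma_k'\le1$, and $\rho_k=\rho$ near $\{kq\ge1\}$. Then $\rho_k$ is smooth on $X$ and $\ddbar\rho_k\ge-C_0\omega_0$. As $\sigma_k=N$ on $\{kq\le1\}$, we can fix $N$ independently of $k$ so that
\begin{equation}\label{barrierk}
\omega^k_t+\ddbar(b\rho_k)\ge\delta\omega_0\quad\text{on }X\qquad(0\le t\le S),
\end{equation}
after arranging $\delta\le1/2$. Consider on $X$ the flow
\begin{equation}\label{approx}
\dot\phi=\log\frac{h^n}{\Omega},\qquad h=\omega^k_t+\ddbar\phi>0,\qquad \phi(0,\cdot)=0 .
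\end{equation}
It has a smooth solution $\phi=\phi_k$ for a short time. Write
\[
\cL=\partial_t-h^{i\bar j}\partial_i\partial_{\bar j},\qquad \Theta=\tr_{\omega_0}h,\qquad \Theta'=\tr_h\omega_0 .
\]
The same notation is used for solutions of \eqref{flow}, with $h=\tw_t$.

\begin{lemma}\label{zero}
While the solution exists and $t<S$, we have, with $C$ independent of $k$ and $t$,
\[
\ddot\phi+\dot\phi\le C,\qquad \dot\phi\le C,\qquad \phi\ge\kappa b\rho-Ct,\qquad \phi\ge b\rho_k-Ct,
\]
\begin{equation}\label{Lw}
\cL(\phi-b\rho)\ge\tfrac\delta2\Theta'-C\ \text{ on }U,\qquad \cL(\phi-b\rho_k)\ge\tfrac\delta2\Theta'-C\ \text{ on }X.
\end{equation}
\end{lemma}

\begin{proof}
We have $\cL\dot\phi=\tr_h\dot\omega^k_t$ and $\ddot\omega_t^k=-\dot\omega_t^k$. As in \cite{Z,WZ}, this gives
\begin{equation}\label{second}
\cL(\ddot\phi+\dot\phi)=-|\dot h|_h^2\le-\ddot\phi^2/n .
\end{equation}
At $t=0$ we have $\dot\phi=\log(\omega_0^n/\Omega)$ and $\ddot\phi=\Delta_{\omega_0}\dot\phi+n\sigma_k-\tr_{\omega_0}\chi$, both bounded independently of $k$. Thus $\ddot\phi+\dot\phi\le C$, and integrating gives $\dot\phi\le C$.

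The function $\phi-\kappa b\rho+Ct$ tends to $+\infty$ near $Z$. At a minimum with $t>0$ we would have $h\ge\delta\omega_0$ by \eqref{barrier}, so its time derivative would be positive for large $C$. This proves the third bound. The fourth follows in the same way from \eqref{barrierk}.

Finally $\cL(\phi-b\rho)\ge\dot\phi-n+\delta\Theta'$, and $\dot\phi\ge-n\log\Theta'-C$ by the arithmetic-geometric mean inequality. This gives \eqref{Lw} for $\rho$, and the case of $\rho_k$ is identical.
\end{proof}

The next lemma is the main point. The torsion of $h$ blows up with $k$, but at most exponentially in $|\rho|$, and Tsuji's barrier \cite{Ts} absorbs such growth. The concave term in the test function is a variant of a device of Phong-Sturm \cite{PS}; see also \cite{TW}.

\begin{lemma}\label{C2}
Suppose $\phi$ exists on $[0,S']$. Let $w\ge1$ be smooth on $[0,S']\times X$, or smooth on $[0,S']\times U$ and tending to $+\infty$ near $Z$ uniformly in $t$. Assume that for some $C_1\ge1$,
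\[
\cL w\ge\tfrac\delta2\Theta'-C_1,\qquad |\nabla\sigma_k|_{\omega_0}+|\nabla^2\sigma_k|_{\omega_0}\le C_1e^{C_1w}.
\]
Then $\log\Theta\le Cw$, where $C$ depends on $C_1$ but not otherwise on $k$ or $S'$.
\end{lemma}

\begin{proof}
Put $\sigma=(1-e^{-t})\sigma_k$. Unlabelled norms refer to $\omega_0$. At a given point choose normal coordinates for $\omega_0$ in which $h$ is diagonal. Since $h-\sigma\omega_0$ is closed,
\[
\partial_l\partial_{\bar l}h_{i\bar i}-\partial_i\partial_{\bar i}h_{l\bar l}=\sigma_{l\bar l}-\sigma_{i\bar i},\qquad
\sum_l\partial_lh_{i\bar l}=\partial_i\Theta-(n-1)\sigma_i .
\]
Apply $\Delta_{\omega_0}$ to \eqref{approx}. The first identity and $\Theta\Theta'\ge n^2$ give
\[
\cL\Theta\le-\mathcal P+C_2(\Theta+|\nabla^2\sigma|)\Theta',\qquad
\mathcal P=\sum_{i,j,l}h^{i\bar i}h^{j\bar j}|\partial_lh_{i\bar j}|^2,
\]
where $C_2$ depends only on $\omega_0,\chi,\Omega$ and $N$. The second identity and the Cauchy-Schwarz inequality give $|\partial\Theta-(n-1)\partial\sigma|_h^2\le\Theta\mathcal P$. Therefore
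\begin{equation}\label{AY}
\cL\log\Theta\le C_2\Big(1+\frac{|\nabla^2\sigma|}{\Theta}\Big)\Theta'+2n\frac{|\nabla\sigma|}{\Theta}\sqrt{\Theta'}\,|\partial\log\Theta|_h .
\end{equation}

Fix $A\ge C_1$ with $A\delta/2\ge2C_2+2$. The function $G=\log\Theta-Aw-\log w$ attains its maximum, because $\Theta$ is smooth on all of $X$. It suffices to bound this maximum, so assume that it exceeds $\log(n(A+1)C_1)$. The maximum point then has $t>0$, and at that point
\[
\Theta\ge n(A+1)\,w\,(|\nabla\sigma|+|\nabla^2\sigma|),\qquad |\partial\log\Theta|_h\le(A+1)|\partial w|_h .
\]
So the last term of \eqref{AY} is at most $2\sqrt{\Theta'}|\partial w|_h/w\le\Theta'+|\partial w|_h^2/w^2$. On the other hand,
\[
\cL(Aw+\log w)=(A+w^{-1})\cL w+|\partial w|_h^2/w^2 .
\]
Hence $0\le\cL G\le-\Theta'+(A+1)C_1$ at the maximum point. There we get $\Theta\le Ce^{\dot\phi}(\Theta')^{n-1}\le C$, so $G\le C$.
\end{proof}

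\begin{proposition}\label{limit}
Each $\phi_k$ exists on $[0,S)\times X$. A subsequence converges, locally uniformly on $[0,S)\times U$ and smoothly for $t>0$, to a solution $\varphi$ of \eqref{flow}.
\end{proposition}

\begin{proof}
Fix $S'<S$ and consider times $t\le S'$. Let $w$ be either $\phi-b\rho_k+CS'+1$ or $\phi-b\rho+CS'+1$. Since $\cL\dot\phi\ge-C\Theta'$, \eqref{Lw} gives $\cL(\dot\phi+Aw)\ge-C$ for large $A$. So $\dot\phi\ge-Aw-C(1+t)$ in both cases.

For fixed $k$, the first $w$ is bounded and Lemma \ref{C2} applies with $C_1$ depending on $k$. Thus $h$ stays uniformly equivalent to $\omega_0$, and by (E) the solution continues past $S'$.

The second $w$ satisfies $w\ge1+(1-\kappa)|\rho|/(2C_0)$. By \eqref{torsion}, Lemma \ref{C2} now applies with $C_1$ independent of $k$. So $\phi$, $\dot\phi$, $h$ and $h^{-1}$ are bounded on compact subsets of $[0,S)\times U$, uniformly in $k$. We conclude by (E).
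\end{proof}

We need a maximum principle on the noncompact set $U$. Call $\underline u$ a \emph{subsolution} on $[t_0,S']\times U$ if it is upper semicontinuous, each $\underline u(t)$ is locally bounded and $\omega_t$-psh, and for $t>t_0$ it is differentiable in $t$ and satisfies
\[
(\omega_t+\ddbar\underline u)^n\ge F\Omega\ge e^{\partial_t\underline u}\,\Omega
\]
for some continuous $F$.

\begin{lemma}\label{max}
Let $0\le t_0<S'<S$. Let $\phi$ be continuous on $[t_0,S']\times U$ and a smooth solution of the equation in \eqref{flow} or \eqref{approx} for $t>t_0$. Assume $\phi\ge\kappa b\rho-C$.
\begin{itemize}
\item[(i)] Let $G$ be continuous, smooth for $t>t_0$, and bounded above. If $G(t_0)\le0$ and $\cL G\le0$ wherever $G>0$, then $G\le0$.
\item[(ii)] If $\underline u$ is a subsolution, $\underline u-\phi$ is bounded above and $\underline u(t_0)\le\phi(t_0)$, then $\underline u\le\phi$.
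\end{itemize}
\end{lemma}

\begin{proof}
The proof of \eqref{Lw} is pointwise and applies to $\phi$. So for large $C$ the function $W=\phi-b\rho+C(1+t)$ is positive, tends to $+\infty$ near $Z$, and has $\cL W>0$. For $\epsilon>0$, the function $G-\epsilon W$ therefore has no positive maximum. This gives (i).

A positive maximum of $\underline u-\phi-\epsilon W$ would have $t>t_0$ and $\partial_t\underline u\ge\dot\phi+\epsilon\dot W$. But (D), the inequality $\omega_t\le\omega_t^k$ and the concavity of $\log\det$ give
\[
\partial_t\underline u\le\log\frac{(h+\epsilon\ddbar W)^n}{\Omega}\le\dot\phi+\epsilon h^{i\bar j}W_{i\bar j}
\]
at that point. This contradicts $\cL W>0$ and proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The limit in Proposition \ref{limit} satisfies $\varphi\le Ct$. So $\varphi(t)$ extends to an $\omega_t$-psh function on $X$, and $\varphi\le V_{\omega_t}+Ct$.

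For $0<t_1<S$ put $\alpha(t)=(1-e^{-t})/(1-e^{-t_1})$, so that $\omega_t=(1-\alpha)\omega_0+\alpha\omega_{t_1}$. Then
\[
\underline u=\alpha V_{\omega_{t_1}}+n\int_0^t\log(1-\alpha)-Ct
\]
is a subsolution for $t<t_1$, with $F=(1-\alpha)^n\omega_0^n/\Omega$. As $\underline u\le0$ and $\phi_k$ is bounded, Lemma \ref{max} gives $\phi_k\ge\underline u$. Since $1-\alpha\ge e^{-t_1}(t_1-t)$, we obtain $\varphi(t_1)\ge V_{\omega_{t_1}}-C$, with $C$ uniform for bounded $t_1$.

Now take any two solutions on $[0,S']\times U$ for which $\varphi-V_{\omega_t}$ is bounded. Their difference is bounded, and $V_{\omega_t}\ge\kappa b\rho$ by \eqref{barrier}. By Lemma \ref{max}(ii) they agree on $U$, hence on $X$. This proves uniqueness. It also shows that $\varphi$ agrees with the smooth solution on $X$, so $\varphi$ is smooth up to $t=0$. Finally, the solutions built from different $S<T$ agree, and together they form a solution on $\mathcal U$.
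\end{proof}

The bounds $\dot\varphi\le C$ and $\ddot\varphi+\dot\varphi\le C$ pass to the limit. For small $t$ we may apply \eqref{second} to the smooth solution on $X$, and afterwards use Lemma \ref{max}(i). So these bounds hold with a constant determined by the initial data, independent of $S$. Thus $e^t(\dot\varphi-C)$ is nonincreasing, and for $l>0$,
\begin{equation}\label{concave}
(e^l-1)\big(\dot\varphi(t+l)-C\big)\le\varphi(t+l)-\varphi(t)-Cl\le(1-e^{-l})\big(\dot\varphi(t)-C\big).
\end{equation}

\begin{remark}
Take $S<\infty$, and replace $1-e^{-t}$ by $t$ and $\ddot\phi+\dot\phi$ by $\ddot\phi$. The same proof then gives Theorem \ref{exist} for $\omega_t=\omega_0-t\Ric(\Omega)$. So the K\"ahler-Ricci flow itself continues, smoothly on the ample locus, for as long as its class is big.
\end{remark}

\section{Proof of Theorem \ref{main}}

We use the previous section with $S=\infty$, and write $s=e^{-t}$ and $f=e^{\dot\varphi}=\tw_t^n/\Omega$. Integrals are over $U$. We divide all integrals and volumes by $\vol(\omega_\infty)$, so that $\int\Omega=\vol(\omega_\infty)=1$. Let $\psi_0$ be the solution of \eqref{MA} given by (C).

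Put $B=\delta^{-1}-1$. Since $\omega_0\le\delta^{-1}(\omega_\infty+\ddbar\rho)$, we have
\begin{equation}\label{dom}
0\le\tw_t\le(1+Bs)\omega_\infty+\ddbar(\varphi+s\rho/\delta).
\end{equation}
Together with (B) this gives
\begin{equation}\label{vol}
(1-s)^n\le\vol(\omega_t)=\int f\,\Omega\le(1+Bs)^n .
\end{equation}
We begin with estimates that are uniform in time.

\begin{proposition}\label{uniform}
For all $t$ we have $|\varphi-V_{\omega_t}|\le C$ and
\begin{equation}\label{C0}
\psi_0-C\le\varphi\le(1+Bs)\psi_0-s\rho/\delta+C,\qquad -C-Cs|\rho|\le\dot\varphi\le C .
\end{equation}
On $[1,\infty)\times K$, for $K\Subset U$, all derivatives of $\varphi$ are bounded and $\tw_t$ is uniformly equivalent to $\omega_0$.
\end{proposition}

\begin{proof}
The function $(1-s)\psi_0+n\int_0^t\log(1-e^{-\tau})\,d\tau$ is a nonpositive subsolution, with $F=(1-s)^n$. Also $\psi_0\ge\kappa\rho-C$ and $b\ge1-s$. Hence
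\begin{equation}\label{lowk}
\phi_k\ge(1-s)\psi_0-C\ge\kappa b\rho-C'
\end{equation}
for all $k$ and $t$. In particular $\varphi\ge\psi_0-C$.

Jensen's inequality and \eqref{vol} give
\begin{equation}\label{jensen}
\int\dot\varphi\,\Omega\le\log\vol(\omega_t)\le Cs,
\end{equation}
so $|\sup\varphi|\le C$. The upper bound for $\varphi$ in \eqref{C0} now follows from \eqref{dom}, because $\psi_0$ has minimal singularities. The lower bound for $\dot\varphi$ follows from \eqref{concave} with $l=1$. Since $f\le C$, (C) gives $|\varphi-V_{\omega_t}|\le C$ for $t\ge1$, and for $t\le1$ this is part of Theorem \ref{exist}.

By \eqref{lowk}, Lemma \ref{C2} applies to $w=\phi_k-b\rho+C'+1$ with constants independent of time. Letting $k\to\infty$ gives $\log\tr_{\omega_0}\tw_t\le C|\rho|$. The last assertion follows from \eqref{C0} and (E).
\end{proof}

Inequalities of the next type are due to Guo-Phong-Song-Sturm \cite{GPSS}; see also \cite{GT}, and \cite{NV} for big classes. We include a short proof of the case we need. Gradients and Laplacians refer to $\tw_t$.

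\begin{lemma}\label{sobolev}
For $t\ge1$, the cutoff functions $\eta_j=\zeta(-\rho/j)\in C_c^\infty(U)$ satisfy $\int|\nabla\eta_j|^2\tw_t^n\le C/j$. Moreover, with $p=2n/(2n-1)$,
\[
\Big(\int|u|^{2p}\,\tw_t^n\Big)^{1/p}\le C\int(u^2+|\nabla u|^2)\,\tw_t^n\qquad\text{for }u\in W^{1,2}(U,\tw_t).
\]
The constants do not depend on $t$.
\end{lemma}

\begin{proof}
Choose a smooth convex $\gamma$, constant near $-\infty$, with $0\le\gamma'\le1$ and $\gamma''\ge1/(3j)$ on $[-2j,0]$. Then $\gamma(\rho)$ is smooth on $X$, and by (B),
\[
0=\int\ddbar\gamma(\rho)\wedge\tw_t^{n-1}\ge\frac1{3j}\int_{\{\rho\ge-2j\}}\sqrt{-1}\partial\rho\wedge\overline\partial\rho\wedge\tw_t^{n-1}-C .
\]
This gives the first claim. By truncating and cutting off, it follows that $C_c^\infty(U)$ is dense in $W^{1,2}$. So we may assume $u\in C_c^\infty(U)$.

Let $g\ge0$ be in $C^0_c(U)$ with $\int g^{2n}\tw_t^n\le1$. Apply (C) to $\omega_t$ with $F=(1+g^n)f/\int(1+g^n)f\Omega$, which is uniformly bounded in $L^2$, and call the solution $v$. The function $y=v-\varphi$ is uniformly bounded and lies in $W^{1,2}_{loc}(U)$. By (D), $\Delta y\ge cg-n$ weakly, with a uniform $c>0$. Testing with $u^2e^y$ gives
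\[
\int u^2e^y(cg-n)\,\tw_t^n\le-\int e^y\big(u^2|\nabla y|^2+2u\langle\nabla u,\nabla y\rangle\big)\tw_t^n\le\int e^y|\nabla u|^2\,\tw_t^n .
\]
Thus $\int u^2g\,\tw_t^n\le C\int(u^2+|\nabla u|^2)\tw_t^n$. Now take the supremum over $g$.
\end{proof}

Yuan \cite{Yu} proved convergence using the energy $\int f\log f\,\Omega$ and a uniform lower bound for $\dot\varphi$. We have no such bound, and work instead with
\[
\nu(t)=\int f^2\,\Omega-1,\qquad D(t)=\int\big|\nabla(2\sqrt f)\big|^2\,\tw_t^n .
\]
The function $\nu$ is bounded and continuous, and $\int(f-1)^2\Omega\le\nu+Cs$ by \eqref{vol}.

\begin{proposition}\label{energy}
For $1\le t_1<t_2$ we have $\displaystyle\nu(t_2)-\nu(t_1)\le\int_{t_1}^{t_2}(-2D+Ce^{-t})\,dt$.
\end{proposition}

\begin{proof}
We have $\ddot\varphi=\Delta\log f-s\tr_{\tw_t}\chi$ and $f\le C$. By (B), $\int|\tr_{\tw_t}\chi|\,\tw_t^n\le C$. So for $0<\epsilon<1$,
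\begin{align*}
\frac{d}{dt}\int\eta_j^2f^2\Omega=2\int\eta_j^2f\ddot\varphi\,\tw_t^n
&\le-2\int\eta_j^2\frac{|\nabla f|^2}{f}\tw_t^n-4\int\eta_j\langle\nabla\eta_j,\nabla f\rangle\tw_t^n+Cs\\
&\le-(2-\epsilon)\int\eta_j^2\big|\nabla(2\sqrt f)\big|^2\tw_t^n+\frac{C}{\epsilon j}+Cs .
\end{align*}
Integrate in $t$, let $j\to\infty$, and then let $\epsilon\to0$.
\end{proof}

This already gives convergence. Indeed $\int_1^\infty D\,dt<\infty$ and $U$ is connected. By Proposition \ref{uniform}, every limit of time translates of $f$ is therefore constant in space, and it equals $1$ by \eqref{vol} and dominated convergence. Hence $f\to1$ in $C^\infty_{loc}(U)$.

By \eqref{C0}, every $C^\infty_{loc}$ limit of a sequence $\varphi(t_j)$, $t_j\to\infty$, is then a solution of \eqref{MA} with minimal singularities. By (C) it equals $\psi_0+c$. The integral $\int\varphi\,\Omega$ is bounded, so it converges by \eqref{jensen}, and this determines $c$. Thus $\varphi\to\psi:=\psi_0+c$ in $C^\infty_{loc}(U)$ and in $L^1$, and $\tw_\infty$ is a K\"ahler metric on $U$.

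Lemma \ref{sobolev} now holds for $t=\infty$ as well: pass to the limit for compactly supported functions and use density again. With Rellich's theorem on compact subsets, it shows that $W^{1,2}(U,\tw_\infty)$ embeds compactly in $L^2$. Hence $\lambda_1>0$.

\begin{lemma}\label{decay}
Let $\beta=\min\{1,3\lambda_1/2\}$. Then $\big|\int\dot\varphi\,\Omega\big|\le Ce^{-\beta t}$.
\end{lemma}

\begin{proof}
Let $c_t$ be the mean of $\sqrt f$ with respect to $\tw_t^n$, so that $c_t\to1$. Put $u_t=2(\sqrt f-c_t)$ and $E_t=\{s|\rho|\le1\}$. Let $\gamma_t=(\sqrt f+c_t)^2/(4f)$ on $E_t$ and $\gamma_t=0$ elsewhere. By \eqref{C0} we have $f\ge C^{-1}$ on $E_t$. So $\gamma_t$ is uniformly bounded, and it tends to $1$ locally uniformly. The complement of $E_t$ has measure at most $s\int|\rho|\Omega$. Using \eqref{vol}, we get
\begin{equation}\label{var}
\nu\le\int(f-c_t^2)^2\Omega+Cs\le\int\gamma_tu_t^2\,\tw_t^n+Cs .
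\end{equation}

Fix $\mu\in(3\lambda_1/4,\lambda_1)$. We claim that $D(t)\ge\mu\int\gamma_tu_t^2\,\tw_t^n$ for all large $t$. Suppose this fails along $t_j\to\infty$, and rescale $u_{t_j}$ to have norm $1$ in $L^2(\tw_{t_j}^n)$. The rescaled functions have bounded energy, so a subsequence converges to some $u$, strongly in $L^2_{loc}$ and weakly in $W^{1,2}_{loc}$. By Lemma \ref{sobolev} and $f\le C$, no $L^2$ mass escapes to $Z$. So $\int u\,\Omega=0$, $\int u^2\Omega=1$ and $\int|\nabla u|^2_{\tw_\infty}\Omega\le\mu<\lambda_1$, a contradiction.

Proposition \ref{energy} and \eqref{var} now give $\nu'\le-2\mu\nu+Ce^{-t}$, in the sense of distributions, for large $t$. Hence $\int(f-1)^2\Omega\le Ce^{-\beta t}$. By \eqref{C0}, the nonnegative function $f-1-\log f$ is at most $C(f-1)^2$ on $E_t$ and at most $Cs|\rho|$ off $E_t$. Integrating it and using \eqref{vol} proves the lemma.
\end{proof}

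\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove the rate. Its optimality is shown in Section 5.

Let $\Delta_\infty$ be the Laplacian of $(U,\tw_\infty)$ and $P_\tau$ its minimal heat semigroup. Since $C_c^\infty$ is dense in $W^{1,2}$, we have $P_\tau1=1$, the semigroup preserves integrals, and its spectral gap is $\lambda_1$. The Sobolev inequality implies that $P_1:L^1\to L^2$ is bounded \cite[\S2.4]{Dv}. Therefore
\begin{equation}\label{gap}
\Big\|P_mg-\int g\,\Omega\Big\|_{L^1}\le Ce^{-\lambda_1m}\|g\|_{L^1},\qquad m=0,1,2,\dots
\end{equation}

Put $w=\varphi+s\rho/\delta-(1+Bs)\psi$. By \eqref{C0}, $w\le C_3$ and $|w|\le C|\rho|$. By \eqref{dom}, $\tw_t\le(1+Bs)\tw_\infty+\ddbar w$. The concavity of $\log\det$ gives $\dot\varphi\le\tr_{\tw_\infty}\tw_t-n\le\Delta_\infty w+nBs$. Hence
\[
(\partial_t-\Delta_\infty)w\le C_4e^{-t}|\rho| .
\]
Fix $t$ and let
\[
R(\tau)=C_4\int_0^\tau e^{-t-\tau'}P_{\tau-\tau'}|\rho|\,d\tau' .
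\]
Then $C_3-w(t+\tau)+R(\tau)$ is a nonnegative supersolution of the heat equation in $\tau$. A nonnegative supersolution dominates the minimal solution with the same initial value \cite[Theorem 8.1]{Gr}. It follows that
\[
P_1w(t)+R(1)-w(t+1)\ge0 .
\]
The $L^1$ norm of this function is its integral. Since $\|R(1)\|_{L^1}\le Cs$, Lemma \ref{decay} bounds the integral by $Ce^{-\beta t}$. Thus
\[
\|w(t+1)-P_1w(t)\|_{L^1}\le Ce^{-\beta t}.
\]

Write $t=t_0+m$ with $t_0\in[0,1)$. Iterating the last inequality and using \eqref{gap},
\[
\Big\|w(t)-\int w(t)\,\Omega\Big\|_{L^1}\le Ce^{-\lambda_1m}+C\sum_{j<m}e^{-\lambda_1(m-1-j)}e^{-\beta j}\le Cr(t).
\]
Here we used that $\beta=1$ if $\lambda_1\ge1$, and $\beta>\lambda_1$ if $\lambda_1<1$. Lemma \ref{decay} also gives $|\int w(t)\Omega|\le Ce^{-\beta t}\le Cr(t)$. So $\|\varphi-\psi\|_{L^1}\le Cr(t)$.

Finally, subtracting \eqref{MA} from \eqref{flow} gives a linear equation
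\[
\partial_t(\varphi-\psi)=a^{i\bar j}\big((\varphi-\psi)_{i\bar j}+e^{-t}\chi_{i\bar j}\big),
\]
where $a^{i\bar j}$ is the average of the inverse metrics along the segment from $\tw_\infty$ to $\tw_t$. By Proposition \ref{uniform}, on compact subsets of $U$ it is uniformly parabolic and all derivatives of its coefficients are bounded. Interior estimates on $[t-1,t]$ turn the $L^1$ bound into the $C^k$ bounds.
\end{proof}

\section{Proof of Theorem \ref{counter}}

We first show that weak convergence of $\tw_t$ forces the normalized volume forms to converge to $\Omega$. We then construct a manifold with a torus action on which their images under the moment map oscillate.

Let $[\omega_\infty]$ be pseudoeffective and $\int_X\Omega=1$. After multiplying $\omega_0$ and $\omega_\infty$ by the same small constant, the positivity of the $\alpha$-invariant \cite{Ti} gives
\begin{equation}\label{skoda}
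\int_Xe^{-4v}\,\Omega\le C\quad\text{for all $t$ and all $\omega_t$-psh $v$ with }\sup v=0 .
\end{equation}
Put $\ell(t)=\log\vol(\omega_t)$ and $g=\dot\varphi-\ell$, so that $e^g\Omega=\tw_t^n/\vol(\omega_t)$ is a probability measure. For $t<t'$,
\[
\omega_{t'}=e^{t-t'}\omega_t+(1-e^{t-t'})\omega_\infty,\qquad \omega_t\ge\frac{1-e^{-t}}{1-e^{-t'}}\,\omega_{t'} .
\]
It follows that $\ell$ is Lipschitz on $[1,\infty)$ and that $V_{\omega_t}$ decreases with $t$.

\begin{lemma}\label{density}
Assume \eqref{skoda}. If $\tw_t$ converges as currents, then $\int_t^{t+1}\!\int_X|e^g-1|\,\Omega\,d\tau\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $t_0\ge1$ and $t_1=t_0+1$. We apply Lemma \ref{max} with $S=t_0+4$, on subintervals of $[t_0,t_0+3]$. The constants $C$ below are independent of $t_0$. The function
\[
\hat\varphi=\varphi-\sup\varphi(t_0)-(t-t_0)\ell(t_0)
\]
solves the flow equation with volume form $e^{\ell(t_0)}\Omega$. As in \eqref{jensen}, $\hat\varphi\le C$, and so $\hat\varphi\le V_{\omega_t}+C$.

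For a lower bound we use a subsolution of the kind introduced in \cite{GZ}. By (C) and \eqref{skoda}, there is an $\omega_{t_1}$-psh function $v$ with $V_{\omega_{t_1}}-C\le v\le0$ and
\[
(\omega_{t_1}+\ddbar v)^n\ge e^{-2\hat\varphi(t_0)-C_5}e^{\ell(t_0)}\Omega .
\]
Let $\alpha=(1-e^{t_0-t})/(1-e^{-1})$. Then $\omega_t=(1-\alpha)\omega_{t_0}+\alpha\omega_{t_1}$ and $0\le\dot\alpha\le2$. So
\[
\underline u=(1-\alpha)\hat\varphi(t_0)+\alpha v+\int_{t_0}^t(n\log\alpha-C_5)
\]
is a subsolution on $[t_0,t_1]$ for the volume form $e^{\ell(t_0)}\Omega$. Since $\underline u\le V_{\omega_t}$, Lemma \ref{max}(ii) gives $\hat\varphi(t_1)\ge V_{\omega_{t_1}}-C$. Consequently
\begin{equation}\label{two}
\int_{t_0}^{t_1}\!\int_Xg\,\Omega\,dt\ge-C,\qquad \hat\varphi(t)-\hat\varphi(t_1)\le C\quad(t_1\le t\le t_1+2).
\end{equation}

Let $\tau=t-t_1\in[0,2]$. As in \cite{WZ}, consider
\[
G=(e^\tau-1)\partial_t\hat\varphi-(\hat\varphi-\hat\varphi(t_1))-n\tau .
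\]
It vanishes at $\tau=0$ and is bounded above by \eqref{concave}. By \eqref{two},
\[
\cL G=(e^\tau-1)\partial_t\hat\varphi-\tr_{\tw_t}\tw_{t_1}\le G+C .
\]
Lemma \ref{max}(i), applied to $e^{-\tau}(G+C)-C$, gives $\partial_t\hat\varphi\le C_6$ for $1\le\tau\le2$. By \eqref{second}, the same lemma applies to $\ddot\varphi+\partial_t\hat\varphi-C_6-n/(\tau-1)$, which is bounded above and is negative for $\tau$ near $1$. Since $t_0$ is arbitrary, we conclude that $g\le C$ and $\dot g\le C-g$ for almost every $t\ge4$.

Let $I_t=[t,t+1]\times X$, with $t\ge5$. By \eqref{two}, $g$ is bounded in $L^1(I_t)$. Integrating $C-g-\dot g\ge0$ against a cutoff function of time shows that $\dot g$ is bounded in $L^1(I_t)$ too. Put $u=\varphi-\int\varphi\,\Omega$ and $\bar g=\int g\,\Omega$, so that $\dot u=g-\bar g$. Taylor's formula gives, for $0<\epsilon<1$,
\[
\|g-\bar g\|_{L^1(I_t)}\le\epsilon^{-1}\|u(\cdot+\epsilon)-u\|_{L^1(I_t)}+C\epsilon .
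\]
If $\tw_t$ converges, then $u$ converges in $L^1(X)$, and so $\|g-\bar g\|_{L^1(I_t)}\to0$. The lemma follows because $|e^g-e^{\bar g}|\le C|g-\bar g|$ and $\int e^g\Omega=1$.
\end{proof}

The source of the oscillation is Oguiso's Calabi-Yau threefold \cite{O}, on which Lesieutre \cite{Le} found that volumes can vanish to fractional order. It is a general complete intersection $Y_1\subset\mathbb P^3\times\mathbb P^3$ of bidegrees $(1,1)$, $(1,1)$, $(2,2)$. We need two facts from \cite[\S3]{Le}. With $H_1,H_2$ the hyperplane classes, the pseudoeffective cone of $Y_1$ is spanned by
\[
D_\pm=(1\mp\sqrt2)H_1+(1\pm\sqrt2)H_2 .
\]
Also, a birational self-map which is an isomorphism in codimension one multiplies $D_\pm$ by $\Lambda^{\pm1}$, where $\Lambda=17+12\sqrt2$.

So $v_1(x,y)=\vol(xD_++yD_-)$ is positive exactly when $x,y>0$, is homogeneous of degree $3$, and satisfies $v_1(\Lambda x,y/\Lambda)=v_1(x,y)$. It follows that
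\begin{equation}\label{Q}
\Phi(r):=\int_0^rv_1(1,y)(r-y)\,dy=r^{7/2}Q(\log r),
\end{equation}
where $Q$ is positive, continuous and $2\log\Lambda$-periodic. Since $D_++D_-$ is ample, $\Phi''(r)=v_1(1,r)$ is a polynomial near $r=1$. Hence $Q$ is not constant.

Let $Y_2=(\mathbb C/\mathbb Z[\sqrt{-1}])^2$. Let $\Gamma_\pm$ be $\sqrt2$ times the class of $\frac{\sqrt{-1}}2e_\pm\wedge\bar e_\pm$, where $e_\pm=dz_1\pm\sqrt2\,dz_2$. The volume of $x\Gamma_++y\Gamma_-$ is a constant times $xy$ if $x,y>0$, and is zero otherwise. On $Y=Y_1\times Y_2$ put
\[
A_+=D_++\Gamma_+,\qquad A_-=D_--\Gamma_-,\qquad A=D_++D_-+\Gamma_++\Gamma_- .
\]
The class $A$ contains a K\"ahler form $\omega_A$. The classes $A_\pm$ are Galois conjugate, so they span a rational plane. Choose line bundles $L_0,L_1,L_2$ whose classes are the vertices of a triangle in this plane with $0$ in its interior. For $p=(p_1,p_2)$ in the standard simplex $\Sigma$, write
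\[
L_p=(1-p_1-p_2)L_0+p_1L_1+p_2L_2=x(p)A_++y(p)A_- .
\]
Then, for a constant $c>0$,
\begin{equation}\label{volY}
\vol(L_p+\sigma A)=c\,v_1(x+\sigma,y+\sigma)\,(x+\sigma)(\sigma-y)\quad\text{if }x>-\sigma,\ |y|<\sigma,
\end{equation}
and this volume is zero otherwise.

Let $\pi:X=\mathbb P(L_0\oplus L_1\oplus L_2)\to Y$ be the bundle of one-dimensional quotients. Hermitian metrics on the $L_i$ induce a metric on $\mathcal O(1)$, with Chern form $\theta$. Take
\[
\omega_\infty=\epsilon\theta,\qquad \omega_0=\epsilon(\theta+M\pi^*\omega_A),
\]
with $M$ so large that $\omega_0>0$ and $\epsilon$ so small that \eqref{skoda} holds. Then $\omega_t=\epsilon(\theta+\sigma\pi^*\omega_A)$, where $\sigma=Me^{-t}$. Counting sections of the symmetric powers of $L_0\oplus L_1\oplus L_2$, as in Cutkosky's construction \cite[\S2.3.B]{La}, and using the continuity of the volume, gives the usual formula
\begin{equation}\label{volX}
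\vol(\theta+\sigma\pi^*\omega_A)=\frac{7!}{5!}\int_\Sigma\vol(L_p+\sigma A)\,dp .
\end{equation}
This is positive for all $\sigma>0$, so $[\omega_\infty]$ is pseudoeffective.

Choose $\Omega$ invariant under the torus $(S^1)^2$ acting on the fibres. By uniqueness, $\varphi$ is invariant too. Use local coordinates $z$ on $Y$ and $(w_1,w_2)\in(\mathbb C^*)^2$ on the open orbits of $(\mathbb C^*)^2$, and let $\xi_i=\log|w_i|^2$. Let $\gamma_i$ be local weights of the metrics on $L_i$, and $\gamma_A$ a local potential of $2\pi\omega_A$. Then $\tw_t=\frac{\epsilon}{2\pi}\ddbar\Psi_t$, where
\[
\Psi_t(z,\xi)=\log\big(e^{\gamma_0}+e^{\gamma_1+\xi_1}+e^{\gamma_2+\xi_2}\big)+\sigma\gamma_A+2\pi\varphi/\epsilon .
\]
This function is convex in $\xi$. The moment map $m_t=\nabla_\xi\Psi_t$ is well defined almost everywhere on $X$, and it takes values in $\Sigma$ because $\varphi(t)$ is bounded above. We need the following formula of Duistermaat-Heckman type.

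\begin{lemma}\label{DH}
$(m_t)_*(\tw_t/\epsilon)^7=\frac{7!}{5!}\vol(L_p+\sigma A)\,dp$.
\end{lemma}

\begin{proof}
By Kiselman's minimum principle \cite{Ki}, the functions $\Psi^p(z)=\inf_\xi(\Psi_t-p\cdot\xi)$ are either identically $-\infty$ or define a positive current $R_p=\frac1{2\pi}\ddbar\Psi^p$ in the class $L_p+\sigma A$.

The ample locus $U_t$ is invariant under $(\mathbb C^*)^2$. On the open orbits contained in it, $\Psi_t$ is smooth and has positive definite Hessian in $\xi$. So $(z,\xi)\mapsto(z,m_t)$ is a diffeomorphism onto an open subset of $Y\times\Sigma$. Let $Y^p$ be the slice of this subset over $p$. On $Y^p$ the function $\Psi^p$ is smooth, and its complex Hessian is the Schur complement of the $\xi\xi$ block in the complex Hessian of $\Psi_t$. Changing variables from $\xi$ to $p$, we find that the push-forward has density $\frac{7!}{5!}\int_{Y^p}R_p^5$. By (B) this is at most $\frac{7!}{5!}\vol(L_p+\sigma A)$. The total masses agree by (B) and \eqref{volX}, so equality holds almost everywhere.
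\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $[0,x_0]$ be the intersection of the triangle with the ray $\{y=0,\ x\ge0\}$. Integrating \eqref{volY} over $|y|<\sigma$ and using \eqref{Q} gives
\[
c\,(x+\sigma)^6\,\Phi\Big(\frac{2\sigma}{x+\sigma}\Big)=c\,(2\sigma)^{7/2}(x+\sigma)^{5/2}\,Q\Big(\log\frac{2\sigma}{x+\sigma}\Big).
\]
For small $\sigma$, restricting to the triangle cuts this off at $x=x_0+O(\sigma)$. Let $\mu_t$ be the probability measure on $(0,x_0)$ with density proportional to
\[
x^{5/2}\,Q(\log(2M)-t-\log x).
\]
By Lemma \ref{DH}, $(x\circ m_t)_*(e^g\Omega)-\mu_t\to0$ in total variation. The family $\mu_t$ is continuous and periodic in $t$.

Suppose that $\tw_t$ converges as currents. After subtracting constants, $\Psi_t$ converges in $L^1_{loc}$. Since it is convex in $\xi$, the maps $m_t$ converge in measure to some $m_\infty$. By Lemma \ref{density}, for each bounded continuous $F$,
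\[
\int_t^{t+1}\Big|\int F\,d\mu_\tau-\int_XF(x\circ m_\infty)\,\Omega\Big|\,d\tau\to0 .
\]
By periodicity, $\mu_t$ is then independent of $t$. So for $x,x'\in(0,x_0)$, the difference $\log Q(\tau-\log x)-\log Q(\tau-\log x')$ is independent of $\tau$. Its average over a period is zero, so it vanishes. Thus $Q$ is constant, a contradiction.
\end{proof}

\section{Remarks on the rate of convergence}

We show that the rates in Theorem \ref{main} are optimal.

The rate $e^{-t}$ is never beaten, in any big class, unless $\omega_0=\omega_\infty$. Suppose that $\tw_t-\tw_\infty=o(e^{-t})$ in $C^2$ on some open subset of $U$. Then $\dot\varphi=\log(\tw_t^n/\tw_\infty^n)$ is $o(e^{-t})$ in $C^2$ there, and so is $\varphi-\psi$. Since $\tw_t-\tw_\infty=e^{-t}\chi+\ddbar(\varphi-\psi)$, the form $\chi$ vanishes on that subset. This settles the case $\lambda_1>1$.

The other two rates occur already in the non-degenerate case. Let $(X,\omega_\infty)$ be a flat elliptic curve, scaled to have any given first eigenvalue $\lambda_1\in(0,1]$, and let $\Omega=\omega_\infty$. Take a first eigenfunction $u_1$ with $\|u_1\|_{L^2}=1$, and let $\omega_0=(1+\epsilon u_1)\omega_\infty$ with $\epsilon>0$ small. Then $\tw_\infty=\omega_\infty$ and $\tw_t=f\omega_\infty$, where
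\[
\dot f=\Delta_\infty\log f-\epsilon e^{-t}u_1,\qquad f(0)=1+\epsilon u_1 .
\]
The maximum principle gives $|f-1|\le C\epsilon$. As $f-1$ has mean zero, $y=\|f-1\|_{L^2}$ satisfies
\[
\tfrac12(y^2)'\le-\tfrac34\lambda_1y^2+\epsilon e^{-t}y,
\]
and hence $y\le C\epsilon e^{-3\lambda_1t/4}$. The coefficient $m(t)=\int(f-1)u_1\,\Omega$ satisfies $m(0)=\epsilon$ and $\dot m=-\lambda_1m-\epsilon e^{-t}+O(y^2)$. Therefore, uniformly in $t$,
\[
e^{\lambda_1t}m(t)=\epsilon\Big(1-\int_0^te^{(\lambda_1-1)\tau}d\tau\Big)+O(\epsilon^2).
\]
The bracket equals $1-t$ if $\lambda_1=1$, and tends to $-\lambda_1/(1-\lambda_1)\ne0$ if $\lambda_1<1$. For small $\epsilon$ and large $t$ we get $\|\tw_t-\tw_\infty\|_{C^0}\ge c\,r(t)$. Products with a small flat torus give such examples in every dimension.

\end{document}
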